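\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\gc}{g_{\mathrm{cyl}}}

\title[A short construction of type I ancient Yamabe flows]{A short construction of type I ancient \\ compact solutions of the Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos, del Pino, King and Sesum on a five parameter family of type I ancient Yamabe flows on $S^n$. Superposing the pressures of two solitons gives an exact subsolution, and a translate of it in time is a supersolution. A second translation in time produces the fifth parameter.
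\end{abstract}

\maketitle

\section{Introduction}

A family of metrics on a compact manifold of dimension $n\ge3$ evolves by Hamilton's \emph{Yamabe flow} if
\begin{equation}\label{YF}
\frac{\partial g}{\partial t}=-R\,g ,
\end{equation}
where $R$ is the scalar curvature. Its behavior forward in time is well understood; see \cite{Y,B}. Much less is known about solutions with an infinite past.

\begin{defn}
A solution of \eqref{YF} defined for all $t\ll0$ is \emph{ancient}. It is of \emph{type I} if $|t|\max|\Rm|$ stays bounded as $t\to-\infty$, and of \emph{type II} otherwise.
\end{defn}

On $S^n$ the shrinking round metrics and King's solutions \cite{K} are of type I. Type II examples were found by Daskalopoulos, del Pino and Sesum \cite{DDS} and, without rotational symmetry, by Chen, Kim and Musso \cite{CKM}. Daskalopoulos, del Pino, King and Sesum obtained further type I solutions by joining two solitons. They built a four parameter family by integral estimates \cite{DDKS1}, and then a five parameter family by barriers \cite{DDKS2}. Hsu \cite{Hs} studied finer properties of such solutions, starting from the barrier of \cite{DDKS2}. Our purpose is to give a simpler proof of the main theorem of \cite{DDKS2}.

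\medskip
We first fix coordinates. Put
\[
p=\frac{n+2}{n-2},\qquad a=p-1,\qquad \alpha=\frac ap,\qquad
\gc=(n-1)(n-2)\Big(\frac{a^2}{4}\,dx^2+g_{S^{n-1}}\Big).
\]
The metric $g=\vp(x,\tau)^a\,\gc$ on $\R\times S^{n-1}$ has $R=\vp^{-p}(\vp-\vp_{xx})$. Hence
\begin{equation}\label{phi}
(\vp^p)_\tau=\vp_{xx}+\vp^p-\vp
\end{equation}
is the \emph{rescaled flow} $g_\tau=-\alpha(R-1)g$. Equivalently, $|t|\,g(\tau)$ solves \eqref{YF} in the time variable $t=-e^{-\alpha\tau}$. For the \emph{pressure} $u=\vp^{-a}$ the equation is
\begin{equation}\label{u}
p\,u_\tau=F(u):=u\,u_{xx}-\frac pa\,u_x^2+a\,(u^2-u).
\end{equation}

We identify the cylinder with $S^n$ minus the two poles $x=\pm\infty$. Each $b\in\R$ gives a stereographic chart $z=e^{a(x-b)/2}\omega\in\R^n$, $\omega\in S^{n-1}$, in which
\begin{equation}\label{chart}
g=(n-1)(n-2)\,\frac{|dz|^2}{\hat u},\qquad \hat u:=|z|^2u .
\end{equation}
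Whatever the value of $b$, the function $\hat\vp=\hat u^{-1/a}$ satisfies
\begin{equation}\label{flat}
p\,\hat\vp_\tau=\frac{a^2}{4}\,\hat\vp^{-a}\Delta\hat\vp+\hat\vp .
\end{equation}

The \emph{shrinking solitons} are traveling wave solutions $v_\la(x-\la\tau)$ of \eqref{u}. We use only their existence (\cite{V}, \cite[Proposition 1.5]{DS}). For each $\la>0$ the equation
\begin{equation}\label{ode}
v\,v''-\frac pa\,(v')^2+\la p\,v'+a\,v\,(v-1)=0
\end{equation}
has a positive solution $v_\la$ on $\R$, unique up to translation, such that
\begin{equation}\label{tip}
\hat v_\la(z):=e^{ay}v_\la(y),\quad |z|^2=e^{ay},\quad\text{is smooth and positive on all of }\R^n .
\end{equation}
We fix one such profile for each $\la$. The \emph{cylinders} are the solutions
\[
\xi_k(\tau)=\frac1{1-k\,e^{\alpha\tau}},\qquad k\ge0 .
\]
Given $\la,\la'>1$ and $h,h'\in\R$, set
\[
f_1=v_\la(x-\la\tau+h)-1,\qquad f_2=v_{\la'}(-x-\la'\tau+h')-1,\qquad E=f_1+f_2 .
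\]
In this notation the barriers of \cite{DDKS2} are
\[
w^-=\max\,(1+f_1,\ \xi_k,\ 1+f_2),\qquad
w^+=\xi_k(\tau)+E\big(x,\ \tau\,(1-q\,e^{\alpha\tau})\big),
\]
with a constant $q>0$.

\begin{thm}\label{main}
Let $\la,\la'>1$, $h,h'\in\R$ and $k\ge0$. For some $T\in(-\infty,+\infty]$ there is a solution $\vp=u^{-1/a}$ of \eqref{phi} on $\R\times(-\infty,T)$ with the following properties.
\begin{enumerate}
\item[(i)] The metric $g=\vp^a\gc$ extends to a smooth solution of the rescaled flow on $S^n\times(-\infty,T)$.
\item[(ii)] There is a constant $C$ such that, for all $x\in\R$ and $\tau\ll0$,
\begin{equation}\label{bound}
\xi_k(\tau)+E(x,\tau)\le u(x,\tau)\le\xi_k(\tau)+E(x,\tau+Ce^{\alpha\tau}).
\end{equation}
In particular, for every $q>0$ we have $w^-\le u\le w^+$ when $\tau\ll0$.
\item[(iii)] For each $\tau_*<T$, $|\Rm(g)|$ is bounded on $S^n\times(-\infty,\tau_*]$. Thus the associated solution of \eqref{YF} is ancient and of type I.
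\end{enumerate}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{DDKS2}, with both bounds sharpened in \eqref{bound}. We state the bounds for the pressure, as in \cite[Theorem 4.1]{DDKS2}; passing to $\vp$ reverses them. We also display the dimensional constants in $\gc$ and in the rescaled flow, which are scaled away there. The sign of $q$ was questioned in \cite{Hs}. Our proof confirms the sign in \cite{DDKS2}.
\end{remark}

\begin{remark}[Relation to earlier proofs]
The use of the pressure, the superposition of the waves, and the idea of absorbing their interaction by speeding them up all come from \cite{DDKS2}. For semilinear equations, solutions with two merging fronts were constructed by Hamel and Nadirashvili \cite{HN}, and sums of fronts with phases governed by an ODE appear in the work of Guo and Morita \cite{GM}. Lemma \ref{wave} below is an invariant region argument of the classical KPP kind.

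The proof in \cite{DDKS2} superposes three solutions. It locates the crossing point of the waves from the second order asymptotics of \cite{DKS}, and estimates the error in three regions on each side of that point. None of these steps is needed here. The cylinder drops out because $k$ comes from the symmetry $t\mapsto t+k$ of \eqref{YF}. The interaction of the two waves lies between $0$ and an explicit multiple of $f_1f_2$ on the whole line, and this one inequality gives both barriers. Apart from the existence of $v_\la$, we quote only textbook parabolic theory.
\end{remark}

Section \ref{s2} contains two inequalities for the waves, and Section \ref{s3} derives the barriers from them. The solutions are constructed in Section \ref{s4}, and their curvature is bounded in Section \ref{s5}.

\section{The traveling waves}\label{s2}

Let $\la>1$ and $P(\mu)=\mu^2-\la p\,\mu+a$. Since $P(0)>0$ and $P(a)=ap\,(1-\la)<0$, there is a root $\gamma=\gamma_\la\in(0,a)$. It satisfies $\la\gamma=(\gamma^2+a)/p>\alpha$.

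\begin{lemma}\label{wave}
The function $f=v_\la-1$ is positive on $\R$, and
\[
\gamma f\le -f'\le a f,\qquad 0\le f''+af\le \la pa\,f .
\]
\end{lemma}

\begin{proof}
Write $v=v_\la$. By \eqref{tip}, $v\to+\infty$ and $v'/v\to-a$ as $y\to-\infty$. Let $(-\infty,y_1)$ be the maximal half-line on which $f>0$, and put $\mu=-f'/f$ there. Then $\mu(-\infty)=a$. Dividing \eqref{ode} by $vf$ gives
\begin{equation}\label{convex}
\frac{f''}{f}+a=\frac1v\cdot\la p\,\mu+\frac fv\cdot\frac pa\,\mu^2 .
\end{equation}
Since $f''/f=\mu^2-\mu'$, this can be rewritten as
\[
v\,\mu'=P(\mu)+\frac fa\,(a^2-\mu^2).
\]
The right side is positive when $\mu=\gamma$. It is negative when $\mu=a+\varepsilon$, for all small $\varepsilon>0$. So $\mu$ can never leave $(\gamma,a+\varepsilon)$, and therefore $\gamma\le\mu\le a$. In particular $\log f$ is Lipschitz, which forces $y_1=+\infty$. Finally, the right side of \eqref{convex} is a convex combination of two numbers in $[0,\la pa]$.
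\end{proof}

Thus $f_1$ is decreasing in $x$, $f_2$ is increasing in $x$, and each tends to $0$ at one end. Also $(f_1)_\tau=-\la f'\ge\la\gamma f_1$, and similarly for $f_2$. Hence
\begin{equation}\label{growth}
E_\tau\ge\alpha E>0,\qquad\text{so that}\qquad E(x,\tau+\delta)\ge e^{\alpha\delta}E(x,\tau)\quad\text{for }\delta\ge0 .
\end{equation}

\section{The subsolution and the supersolution}\label{s3}

In the variable $\tau$, the translation $t\mapsto t+k$ is the map
\begin{equation}\label{s}
s_k(\tau)=-\frac1\alpha\log\big(e^{-\alpha\tau}-k\big)=\tau+\frac1\alpha\log\xi_k(\tau).
\end{equation}
It satisfies $s_k'=1+k\,e^{\alpha s_k}$. Define
\[
K=p\,(\la+\la'+2)\,E(0,0),\qquad W=1+E,\qquad \overline W(x,\tau)=W\big(x,s_K(\tau)\big),
\]
and let $\tau_0=-\alpha^{-1}\log(1+K)<0$, so that $s_K(\tau_0)=0$.

\begin{lemma}\label{barrier}
For $\tau\le0$ we have
\begin{equation}\label{key}
p\,W_\tau\le F(W)\le(1+Ke^{\alpha\tau})\,p\,W_\tau .
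\end{equation}
Consequently $W$ is a subsolution and $\overline W$ is a supersolution of \eqref{u} for $\tau\le\tau_0$.
\end{lemma}

\begin{proof}
For any function $f$,
\[
F(1+f)=(f_{xx}+af)+f\,(f_{xx}+af)-\frac pa\,f_x^2 .
\]
Since $1+f_1$ and $1+f_2$ solve \eqref{u}, only the cross terms survive for $W$:
\[
F(W)-p\,W_\tau=f_2\big((f_1)_{xx}+af_1\big)+f_1\big((f_2)_{xx}+af_2\big)+\frac{2p}a\,|(f_1)_x|\,|(f_2)_x| .
\]
By Lemma \ref{wave},
\[
0\le F(W)-p\,W_\tau\le pa\,(\la+\la'+2)\,f_1f_2 .
\]
Now $f_1\le E(0,\tau)$ for $x\ge0$, and $f_2\le E(0,\tau)$ for $x\le0$. So \eqref{growth} gives, for $\tau\le0$,
\[
f_1f_2\le E(0,\tau)\,E\le E(0,0)\,e^{\alpha\tau}\cdot\frac1\alpha\,W_\tau .
\]
As $a/\alpha=p$, this proves \eqref{key}. For $\tau\le\tau_0$, \eqref{key} at time $s_K(\tau)\le0$ yields
\[
p\,\overline W_\tau=(1+Ke^{\alpha s_K})\,p\,W_\tau(x,s_K)\ge F(\overline W).\qedhere
\]
\end{proof}

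To use these barriers on the sphere we check them at the poles.

\begin{lemma}\label{poles}
The metrics $W^{-1}\gc$ and $\overline W{}^{-1}\gc$ extend to $C^{2,1}$ families of metrics on $S^n\times(-\infty,\tau_0]$, and the second is everywhere strictly smaller than the first.
\end{lemma}

\begin{proof}
By symmetry it suffices to look at $x=-\infty$. In the chart \eqref{chart} with $b=0$,
\[
|z|^2W=\rho^2\,\hat v_\la(z/\rho)+|z|^2f_2,\qquad \rho=e^{a(\la\tau-h)/2}.
\]
The first term is smooth and positive by \eqref{tip}. By Lemma \ref{wave},
\[
|D_z^j(|z|^2f_2)|\le C|z|^{2-j}f_2\quad(j=0,1,2),\qquad |(f_2)_\tau|\le Cf_2 .
\]
Moreover $f_2\to0$ as $z\to0$, locally uniformly in $\tau$. So the second term is $C^{2,1}$ and vanishes at $z=0$. Finally, $|z|^2W$ is strictly increasing in $\tau$, by \eqref{growth} when $z\ne0$ and because it equals $\rho^2\hat v_\la(0)$ when $z=0$. Since $s_K(\tau)>\tau$, the lemma follows.
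\end{proof}

By continuity, the differential inequalities of Lemma \ref{barrier}, written in stereographic charts, also hold at the poles.

\section{The existence of the ancient solutions}\label{s4}

On $S^n$ the rescaled flow is a scalar parabolic equation for the conformal factor, given in stereographic charts by \eqref{flat}. We use three standard facts \cite{KS,L}.
\begin{enumerate}
\item[(P1)] Positive $C^{2,1}$ sub- and supersolutions on $S^n$ obey the comparison principle.
\item[(P2)] Smooth positive initial data on $S^n$ give a unique smooth solution. It continues as long as the conformal factor stays between positive constants.
\item[(P3)] Let $\hat\vp$ be a smooth solution of \eqref{flat} with $M^{-1}\le\hat\vp\le M$ on $B_{1/2}(z_1)\times[\tau_1-1,\tau_1]$. Then each derivative of $\hat\vp$ at $(z_1,\tau_1)$ is bounded in terms of $n$, $M$ and its order. This is the Krylov--Safonov estimate followed by Schauder estimates.
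\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
We begin with $k=0$. For each integer $m>|\tau_0|$, Lemma \ref{poles} allows us to choose a smooth, rotationally symmetric, conformal metric on $S^n$ whose pressure lies between $W(\cdot,-m)$ and $\overline W(\cdot,-m)$. Run the rescaled flow from this metric, starting at $\tau=-m$. By Lemma \ref{barrier}, (P1) and (P2), the solution exists up to $\tau_0$, remains rotationally symmetric, and stays between the barriers. By (P3) and the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on compact subsets of $S^n\times(-\infty,\tau_0]$ as $m\to\infty$. The limit is a smooth solution $g_0$ whose pressure $u_0$ satisfies
\begin{equation}\label{zero}
E(x,\tau)\le u_0(x,\tau)-1\le E\big(x,s_K(\tau)\big),\qquad \tau\le\tau_0 .
\end{equation}

Now let $k\ge0$. Translate the corresponding solution of \eqref{YF} by $t\mapsto t+k$. Since $|t+k|=|t|/\xi_k$ for $t<-k$, the result is the smooth solution of the rescaled flow given for $\tau\ll0$ by
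\begin{equation}\label{shift}
g(\tau)=\xi_k(\tau)^{-1}g_0\big(s_k(\tau)\big),\qquad u(x,\tau)=\xi_k(\tau)\,u_0\big(x,s_k(\tau)\big).
\end{equation}
Continuing it to its maximal time $T$ gives (i).

We have $u-\xi_k=\xi_k\,(u_0(x,s_k)-1)$, with $\xi_k\ge1$ and $s_k\ge\tau$. So \eqref{zero} and \eqref{growth} give
\[
E(x,\tau)\le u-\xi_k\le\xi_k\,E\big(x,s_K(s_k)\big)\le E\Big(x,\ s_K(s_k)+\frac1\alpha\log\xi_k\Big).
\]
By \eqref{s} the last time argument is $\tau+O(e^{\alpha\tau})$, which proves \eqref{bound}. Clearly $w^-\le\xi_k+E$. Also $\tau+Ce^{\alpha\tau}\le\tau(1-qe^{\alpha\tau})$ when $\tau\le-C/q$. Hence $w^-\le u\le w^+$ for $\tau\ll0$.
\end{proof}

\begin{remark}
Lemma \ref{wave} also gives $E_\tau\le a\max(\la,\la')E$. So \eqref{bound} implies
\[
u=\xi_k+\big(1+O(e^{\alpha\tau})\big)(f_1+f_2)\qquad\text{as }\tau\to-\infty,
\]
uniformly in $x$. Therefore, locally uniformly in $y$,
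\[
u(y+\la\tau-h,\tau)\to v_\la(y),\qquad u(-y-\la'\tau+h',\tau)\to v_{\la'}(y).
\]
For fixed $x$ we get $u=\xi_k+o(e^{\alpha\tau})$, because $\la\gamma_\la$ and $\la'\gamma_{\la'}$ exceed $\alpha$. In this sense the solution consists of two waves with the cylinder $\xi_k$ between them.
\end{remark}

\section{Geometric properties of the solutions}\label{s5}

It remains to bound the curvature. For each point we choose a chart in which the metric is uniformly comparable to the Euclidean one. We write $A\asymp B$ if $A/B$ lies between positive constants depending only on $n,\la,\la',h,h'$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The curvature is bounded on compact time intervals by (i). By \eqref{shift}, it is therefore enough to bound $|\Rm(g_0)|$ for $\tau\le\tau_0$.

We have $v_\la(y)\asymp1+e^{-ay}$, by \eqref{tip} for $y\le0$ and by Lemma \ref{wave} for $y\ge0$. The same holds for $v_{\la'}$. Since $s_K(\tau)-\tau$ is bounded for $\tau\le\tau_0$, \eqref{zero} gives
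\[
u_0\asymp e^{-a(x-\la\tau)}+1+e^{a(x+\la'\tau)} .
\]
Fix $\tau_1\le\tau_0$ and a point of $S^n$ with coordinate $x_1$. By symmetry we may assume $-\infty\le x_1\le0$. Use the chart \eqref{chart} with $b=\max(x_1,\la\tau_1)\le0$, and let $z_1$ be the image of the point. For $\tau_1-1\le\tau\le\tau_1$,
\[
\hat u_0\asymp A+|z|^2+A'|z|^4,\qquad A=e^{a(\la\tau_1-b)},\quad A'=e^{a(b+\la'\tau_1)} .
\]
By the choice of $b$ we have $A'\le1$ and $\max(A,|z_1|)=1$. Hence $\hat u_0\asymp1$ on $B_{1/2}(z_1)\times[\tau_1-1,\tau_1]$. Now (P3) bounds the first two derivatives of the conformal factor at $(z_1,\tau_1)$, and with them $|\Rm(g_0)|$, independently of the point and of $\tau_1$.

Finally $|t|\,|\Rm(|t|g)|=|\Rm(g)|$, so the associated solution of \eqref{YF} is of type I.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. \textbf{69} (2005), 217--278.

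\bibitem{CKM} H. Chen, S. Kim and M. Musso, \emph{Symmetry breaking and moduli for ancient Yamabe flows on the sphere}, arXiv:2606.22355.

\bibitem{DDKS1} P. Daskalopoulos, M. del Pino, J. King and N. Sesum, \emph{Type I ancient compact solutions of the Yamabe flow}, Nonlinear Anal. \textbf{137} (2016), 338--356.

\bibitem{DDKS2} P. Daskalopoulos, M. del Pino, J. King and N. Sesum, \emph{New type I ancient compact solutions of the Yamabe flow}, Math. Res. Lett. \textbf{24} (2017), 1667--1691. Numbering as in arXiv:1601.05349.

\bibitem{DDS} P. Daskalopoulos, M. del Pino and N. Sesum, \emph{Type II ancient compact solutions to the Yamabe flow}, J. Reine Angew. Math. \textbf{738} (2018), 1--71.

\bibitem{DKS} P. Daskalopoulos, J. King and N. Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, Comm. Anal. Geom. \textbf{27} (2019), 1757--1798.

\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. \textbf{240} (2013), 346--369. Numbering as in arXiv:1104.2242.

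\bibitem{GM} J.-S. Guo and Y. Morita, \emph{Entire solutions of reaction-diffusion equations and an application to discrete diffusive equations}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 193--212.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Entire solutions of the KPP equation}, Comm. Pure Appl. Math. \textbf{52} (1999), 1255--1276.

\bibitem{Hs} S.-Y. Hsu, \emph{Existence and properties of ancient solutions of the Yamabe flow}, arXiv:1606.02914.

\bibitem{K} J. R. King, \emph{Exact polynomial solutions to some nonlinear diffusion equations}, Phys. D \textbf{64} (1993), 35--65.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{L} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{V} J. L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford University Press, 2006.

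\bibitem{Y} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. \textbf{39} (1994), 35--50.

\end{thebibliography}

\end{document}
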